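\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rk}[thm]{Remark}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\rd}{\rr^d}
\newcommand{\Sd}{\mathbb{S}_{d-1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\xx}{\mathsf{X}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\e}{\epsilon}
\newcommand{\dd}{{\rm d}}
\newcommand{\indiq}{{\bf 1}}
\newcommand{\vip}{\vskip.2cm}
\newcommand{\step}[1]{\vip\underline{\it Step #1.}}

\begin{document}

\title[Anomalous homogenization for reversible processes]
{Anomalous homogenization for reversible Markov processes and critical kinetic Fokker-Planck equations}
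\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study differential equations driven by an additive functional $X$ of a fast reversible Markov process,
with an arbitrary normalization and no moment assumption. We prove that the rough path norm of $X$ is
controlled by the value of $X$ at a single exponential time. We deduce that, under strong mixing, if $X$
converges at fixed times to a L\'evy process, then the solutions of all the smooth equations it drives converge,
along a common subsequence, to jump diffusions. The Gaussian part always acts in the Stratonovich sense,
and the jumps are described by a measure on paths. For the heavy-tailed kinetic model of Fournier and Tardif,
we identify the limit, without subsequences, for all $\beta>d$. In the stable regime,
it does not in general solve the Marcus equation.
\end{abstract}

\maketitle

\section{Introduction and results}

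\subsection{Motivation and references}

A particle whose velocity has a fat-tailed equilibrium may look like a jump process on large scales,
even though its motion is smooth. Fournier and Tardif \cite{ft} established this in dimension $d\geq 2$ for
\begin{equation}\label{eds}
V_t=v_0+B_t-\frac\beta2\int_0^t \nabla \log U(V_s)\dd s,
\end{equation}
where $B$ is a Brownian motion and $U(v)$ grows like $|v|$. After centering and rescaling, the
finite-dimensional distributions of $\int_0^tV_s\dd s$ converge to those of a Brownian motion if $\beta\geq 4+d$,
and of a stable process if $\beta\in[d,4+d)$. See Lebeau-Puel \cite{lp} and Bouin-Mouhot \cite{bm}
for analytic approaches, and B\'ethencourt \cite{b} for general one-dimensional diffusions.

\vip

These results concern free transport in a flat space, where only the total displacement matters.
If the particle lives on a manifold, or if the fast process forces a slow variable, one has to understand
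\begin{equation}\label{ode}
\dd Y_t=\sum_{i=1}^d b_i(Y_t)\dd X^i_t,\qquad Y_0=y\in\rr^m,
\end{equation}
where $X$ is the rescaled integral of the fast process and the $b_i$ are vector fields.
When they do not commute, even the uniform convergence of $X$ does not determine the behavior of $Y$.
One also has to control the $p$-variation and the iterated integrals of $X$, see Friz-Victoir \cite{fv}.

\vip

In the diffusive regime, there are general theories. Pardoux-Veretennikov \cite{pv} use the Poisson equation.
Deuschel-Orenshtein-Perkowski \cite{dop} prove a rough path version of the theorem of Kipnis-Varadhan \cite{kv}.
Both approaches need a finite asymptotic variance. The results that we know beyond this regime
use some special structure: independent increments in Chevyrev \cite{c}, an inducing scheme
for intermittent maps and billiards in Chevyrev-Friz-Korepanov-Melbourne \cite{cfkm} and
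Chevyrev-Korepanov-Melbourne \cite{ckm}, a regenerative clock in Zhang \cite{z}.

\vip

We show here that reversibility and mixing are enough. A limit theorem at fixed times, such as the one in \cite{ft},
automatically implies the estimates needed for \eqref{ode} and determines the form of all the possible limits.

\subsection{Main results}

We call {\it reversible driver} any process
$$
X_t=\int_0^t f(V_s)\dd s,
$$
where $V$ is a stationary reversible c\`adl\`ag Markov process in a Polish space,
and $f$ is a measurable $\rd$-valued function such that $s\mapsto f(V_s)$ is a.s. locally integrable.
We set $\XX_{s,t}=\int_s^t(X_u-X_s)\otimes \dd X_u$ and $\bX=(X,\XX)$. Writing $\|\cdot\|_{p,I}$ for the
$p$-variation on an interval $I$, the rough path norm is
$$
|\bX|_{p,I}=\big(\|X\|_{p,I}^2+\|\XX\|_{p/2,I}\big)^{1/2}.
$$

\begin{thm}\label{ineq}
For $p>2$ and $d\geq 1$, there is $C_{p,d}$ such that for any reversible driver $X$ and any independent
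exponential time $\tau$, with any mean,
$$
\E\big[1\land |\bX|^2_{p,[0,\tau]}\big]\leq C_{p,d}\,\E\big[1\land |X_\tau|^2\big].
$$
\end{thm}

The converse inequality is obvious, with constant $1$. Since $f$ can be multiplied by any number,
the theorem holds at all scales.

\vip

From now on, we fix $p\in(2,3)$ and denote by $\cP$ the space of geometric $p$-rough paths on $[0,1]$,
see Section \ref{nota}. For $e\in\cP$, we call $|e|$ its norm, $z(e)\in\rd$ its total displacement, and $\hat e$
the path which has the same increments in the opposite order. The trivial path is denoted by $0$.
The vector fields $b_1,\dots,b_d$ always belong to $C^\infty_b(\rr^m,\rr^m)$, and $B_i\varphi=b_i\cdot\nabla\varphi$.
We write $\Phi_e(y)$ for the value at time $1$ of the solution to \eqref{ode} driven by $e$.
Finally, $\chi:\rd\to\rd$ is continuous, compactly supported, and $\chi(z)=z$ for $|z|\leq 1$.

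\begin{defi}\label{def}
Let $Z$ be a L\'evy process in $\rd$, with drift $\zeta$ (relative to $\chi$), covariance matrix $\Sigma$ and
L\'evy measure $\nu$. A {\rm jump measure above $Z$} is a measure $\nn$ on $\cP\setminus\{0\}$, invariant under
$e\mapsto\hat e$, such that $\int(1\land|e|^2)\nn(\dd e)<\infty$, and whose image by $z$ coincides with $\nu$
on $\rd\setminus\{0\}$. The {\rm $(Z,\nn)$-solution} is the c\`adl\`ag solution, issued from $y$, to the martingale problem for
$$
\cG\varphi=\sum_i\zeta_iB_i\varphi+\frac12\sum_{i,j}\Sigma_{ij}B_iB_j\varphi
+\int_\cP\Big[\varphi\circ\Phi_e-\varphi-\sum_i\chi_i(z(e))B_i\varphi\Big]\nn(\dd e),
\qquad \varphi\in C_b^\infty(\rr^m).
$$
\end{defi}

This problem is well-posed, see Lemma \ref{wp}. When $\nn=0$, it is the Stratonovich equation driven by $Z$.
When $\nn$ is carried by straight segments, it is the Marcus equation.

\vip

A sequence of reversible drivers $X^k$, built from some processes $V^k$, is called {\it mixing} if for each $t>0$,
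the supremum of $|\PR(A\cap A')-\PR(A)\PR(A')|$ over $s\geq0$, $A\in\sigma(V^k_u,u\leq s)$ and
$A'\in\sigma(V^k_u,u\geq s+t)$ tends to $0$ as $k\to\infty$. This holds if $V^k_t=V_{t/\e_k}$, where $\e_k\to0$
and $V$ converges to equilibrium in total variation from almost every point. No rate is required,
and the functions $f_k$ are arbitrary. Here is the homogenization theorem.

\begin{thm}\label{mr}
Let $(X^k)_{k\geq1}$ be a mixing sequence of reversible drivers. Assume that for each $t\geq0$, $X^k_t$ converges in law to $Z_t$,
where $Z$ is a L\'evy process. Let $Y^k$ solve \eqref{ode} with the driver $X^k$.

\vip

(a) Any subsequence has a further subsequence, with an associated jump measure $\nn$ above $Z$, along which,
for all choices of $m$, $b$ and $y$, the finite-dimensional distributions of $Y^k$ converge to those of the $(Z,\nn)$-solution.

\vip

(b) If $Z$ is continuous, then $\nn=0$. The whole sequence $Y^k$ converges in law, for the locally uniform topology,
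to the solution of $\dd Y=\sum_i b_i(Y)\circ\dd Z^i$.

\vip

(c) If the vector fields commute, the finite-dimensional distributions of the whole sequence converge
to those of the solution to the Marcus equation driven by $Z$.
\end{thm}

We now return to \eqref{eds}, with the assumptions of \cite{ft}: $d\geq2$, $v_0\neq0$ and $U(v)=\Gamma(|v|)\gamma(v/|v|)$,
where $\Gamma:[0,\infty)\to(0,\infty)$ and $\gamma:\Sd\to(0,\infty)$ are smooth and $\Gamma(r)\sim r$ at infinity.
For $\beta>d$, the equilibrium $\mu$ is the probability measure with density proportional to $U^{-\beta}$.
We call $m_\beta$ its mean when $\beta>1+d$. For $\beta\in(d,4+d)$, we set
$$
\alpha=\frac{\beta+2-d}3\in\Big(\frac23,2\Big),\qquad \kappa=\frac1{3\alpha}\int_0^\infty r^{d-1}[\Gamma(r)]^{-\beta}\dd r,
\qquad \fc=\kappa^{-1/\alpha}(3\alpha)^{-2}.
$$
Let $\Xi$ be It\^o's measure of positive Brownian excursions, normalized in such a way that
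$\int[\int_0^\ell\phi(w_u)\dd u]\Xi(\dd w)=\int_0^\infty\phi(r)\dd r$, where $\ell$ is the length of $w$.
Let $\Lambda$ be the law of the stationary diffusion $(\theta_r)_{r\in\rr}$ on $\Sd$ with generator
$\frac12\gamma^\beta{\rm div}_S(\gamma^{-\beta}\nabla_S)$. We call $\nn_\beta$ the image of $\Xi\otimes\Lambda$ by the map
sending $(w,\theta)$ to the rectifiable path
\begin{equation}\label{exc}
x_t=\fc\int_0^{t\ell}w_u^{1/\alpha-2}\theta_{r_u}\dd u,\quad t\in[0,1],\qquad\hbox{where}\quad
r_u=\frac1{(3\alpha)^2}\int_{\ell/2}^u\frac{\dd s}{w_s^2}.
\end{equation}
The endpoints of these paths are the jumps of the stable process found in \cite{ft}.

\begin{thm}\label{kfp}
Let $V$ solve \eqref{eds} with $\beta>d$. Let $Y^\e$ solve \eqref{ode} with the driver
$X^\e_t=N_\e\int_0^{t/\e}(V_s-c_\e)\dd s$, where $N_\e$ and $c_\e$ are as follows.

\vip

(a) If $\beta>4+d$, take $N_\e=\e^{1/2}$. If $\beta=4+d$, take $N_\e=(\e/|\log\e|)^{1/2}$ and assume,
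as in \cite{ft}, that $\int_1^\infty r^{-1}|r\Gamma'(r)/\Gamma(r)-1|^2\dd r<\infty$. In both cases, take $c_\e=m_\beta$.
As $\e\to0$, $Y^\e$ converges in law, locally uniformly, to the solution of the Stratonovich equation driven by
the Brownian limit of $X^\e$.

\vip

(b) If $\beta\in(d,4+d)$, take $N_\e=\e^{1/\alpha}$. Take $c_\e=0$ if $\alpha<1$, $c_\e=m_\beta$ if $\alpha>1$, and let $c_\e$
be the mean of $\mu$ conditioned on $\{|v|\leq\e^{-1/3}\}$ if $\alpha=1$. In the sense of finite-dimensional distributions,
$X^\e$ converges to a L\'evy process $Z$ and $Y^\e$ converges to the $(Z,\nn_\beta)$-solution.

\vip

(c) For each $\beta\in(d,4+d)$, there are vector fields for which this limit and the solution to the Marcus equation
driven by $Z$ have different laws.
\end{thm}

In (b), $Z$ is the $\alpha$-stable process of \cite{ft}, up to a drift if $\alpha=1$.

\begin{rk}
Take $\gamma\equiv1$, and let the $b_i$ be the canonical horizontal vector fields on the orthonormal frame bundle
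of a closed Riemannian manifold of dimension $d$, embedded in some $\rr^m$. The projection of $Y^\e$ is then the position of the
kinetic Fokker-Planck particle on this manifold. Theorem \ref{kfp}-(b) gives its fractional diffusion limit:
the jumps follow the Cartan developments of the curves \eqref{exc}, and not geodesics.
\end{rk}

\subsection{Comments}

Integrating Theorem \ref{ineq} over all scales, one finds $\E[|\bX|_{p,[0,\tau]}^s]\leq C\E[|X_\tau|^s]$ for all $s\in(0,2]$.
Estimates of the type $s=2$ are proved in \cite{dop}, whose results essentially contain the case $\beta>4+d$ of Theorem \ref{kfp}.
For the maximum of the partial sums of a reversible chain with finite moments, see Longla-Peligrad-Peligrad \cite{lpp}
and Peligrad-Utev \cite{pu}. Reversibility cannot be dropped. If $V^k$ rotates on the unit circle at speed $k^2$ and
$f_k(v)=k^{3/2}v$, then $X^k$ tends uniformly to $0$ while its area explodes.

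\vip

The proof of Theorem \ref{ineq} rests on a multiplicative form of the forward-backward martingale decomposition
of Lyons-Zheng \cite{lz}. The characteristic function of an additive functional at a geometric time was used, for another purpose,
by Brown-Rosenthal-Zhou \cite{brz}. Treating the area by a forward and a backward integral follows \cite{dop},
and we rely on an estimate of Friz and Zorin-Kranich \cite{fz}. Jumps carrying a path, and the resulting failure of the Marcus rule,
appear in \cite{c,ckm}; see also Friz-Shekhar \cite{fs} for L\'evy rough paths. For the effect of time reversal on area corrections,
see \cite{dop} and Gottwald-Melbourne \cite{gm}.

\vip

In Theorem \ref{mr}, asking $Z$ to be L\'evy costs little: by mixing, any finite-dimensional limit which is continuous
in probability is a L\'evy process. A drift term in \eqref{ode} is included, by adding a constant coordinate to $f_k$.
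The measure $\nn$ is a limit of $h^{-1}$ times the law of $\bX^k$ on $[0,h]$, as $k\to\infty$ and then $h\to0$.
It contains more information than $\nu$, and we do not claim that it is unique in general.
We do not allow $Y$ to act back on $V$, and we leave aside the cases $\beta\leq d$, where \eqref{eds} has no equilibrium.

\subsection{Plan of the paper}

Section \ref{inf} describes the main idea, and Section \ref{nota} fixes the notation. Theorem \ref{ineq} is proved in
Section \ref{Si}. The limit equation is studied in Section \ref{Sl}, Theorem \ref{mr} is proved in Section \ref{Sh},
and Theorem \ref{kfp} in Section \ref{Sk}. The results on martingales and rough paths that we quote are stated in the appendix.

\section{Informal proof of the main inequality}\label{inf}

Take $d=1$, kill $V$ at time $\tau$ and set $u(v)=\E_v[e^{iX_\tau}]$. By lack of memory, the conditional expectation of $e^{iX_\tau}$
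given the past at time $t<\tau$ is $M_t=e^{iX_t}u(V_t)$. The killed process is reversible, so that the conditional expectation
given the future is $\hat M_{\tau-t}=e^{i(X_\tau-X_t)}u(V_t)$, with the {\it same} function $u$. This unknown function cancels in the ratio:
$$
e^{2iX_t}=e^{iX_\tau}\,M_t/\hat M_{\tau-t}.
$$
Both martingales are bounded, and their distance to $1$ in $L^2$ is at most $2K^{1/2}$, where $K=\E[1\land X_\tau^2]$. Outside an event
of probability $O(K)$, we may thus take logarithms. This expresses $2X$ through a forward semimartingale and a backward one,
both of size $K^{1/2}$, and martingale inequalities apply.

\section{Notation}\label{nota}

For a function $(A_{s,t})_{s\leq t}$ on an interval $I$ and $r\in[1,\infty)$, we set
$\|A\|_{r,I}=\sup(\sum_j|A_{t_j,t_{j+1}}|^r)^{1/r}$, the supremum being over the subdivisions of $I$, and $\|A\|_{\infty,I}=\sup|A_{s,t}|$.
A path $x$ is identified with its increments $x_{s,t}=x_t-x_s$, so that $\|x\|_\infty$ is its oscillation.
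The same notation is used for sequences, and $I$ is omitted when clear.

\vip

A continuous path $x$ with finite variation on $[0,1]$ is identified with its lift $(x,\xx)$, where
$\xx_{s,t}=\int_s^tx_{s,u}\otimes\dd x_u$. The Polish space $\cP$ is the completion of the set of these lifts for the distance
$\|x-x'\|_p+\|\xx-\xx'\|_{p/2}$. For $e=(x,\xx)\in\cP$, we put $|e|=(\|x\|_p^2+\|\xx\|_{p/2})^{1/2}$ and $z(e)=x_{0,1}$.
The path $\hat e=(\hat x,\hat\xx)$ is given by $\hat x_{s,t}=x_{1-t,1-s}$ and $\hat\xx_{s,t}=\xx_{1-t,1-s}^*$,
the star standing for transposition. Thus
\begin{equation}\label{rev}
|\hat e|=|e|,\qquad z(\hat e)=z(e),\qquad \xx_{0,1}+\hat\xx_{0,1}=z(e)\otimes z(e).
\end{equation}

For two sequences $x,g$, we set $\Delta g_i=g_i-g_{i-1}$ and $\Pi(x,g)_{k,l}=\sum_{k<i\leq l}x_{k,i-1}\otimes\Delta g_i$.

\section{The main inequality}\label{Si}

Together with Theorem \ref{ineq}, we prove two bounds that will rule out jumps in the Gaussian case.
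In this section, all the norms of $X$ and $\XX$ are taken on $[0,\tau]$.

\begin{lem}\label{aux}
In the setting of Theorem \ref{ineq}, for all $a,\xi>0$,

\vip

(i) $\PR(\|X\|_\infty>3a)\leq5\PR(|X_\tau|\geq a)$;

\vip

(ii) $\PR(\|\XX\|_\infty>a,\ \|X\|_\infty\leq\xi a)\leq C_d\,\E[1\land\xi^2|X_\tau|^2]$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{ineq} and Lemma \ref{aux}]
The constants depend only on $p$ and $d$. We discretize time with a mesh $h=2^{-n}$, and $o(1)$ refers to $h\to0$.

\step{1} Let $N=\lfloor\tau/h\rfloor$, which is geometric, and $x_k=X_{(k\land N)h}$. By reversibility, the random vector
$(N,(V_{kh})_{k\leq N},(x_k)_{k\leq N})$ has the same law as
$$
\big(N,(V_{(N-k)h})_{k\leq N},(x_N-x_{N-k})_{k\leq N}\big).
$$
For any function of the first vector, a hat indicates the same function of the second one.

\vip

Let $\cF_k=\sigma(N\land k,\ V_{ih},x_i,\ i\leq N\land k)$, and let $\varpi_v$ be the law of $x_N$ given $V_0=v$.
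By the Markov property and the lack of memory of $N$, on $\{k\leq N\}$, the law of $x_N-x_k$ given $\cF_k$ is $\varpi_{V_{kh}}$.
We set $K=\E[1\land|X_\tau|^2]$, so that $\E[1\land|x_N|^2]=K+o(1)$.

\vip

Since $X$ is continuous with finite variation, $\Pi(x,x)_{s/h,t/h}\to\XX_{s,t}$ for all dyadic $s<t<\tau$. Hence for $r\in[1,\infty]$, a.s.,
\begin{equation}\label{lsc}
\|x\|_r\leq\|X\|_r\leq\liminf_{h\to0}\|x\|_r\qquad\hbox{and}\qquad\|\XX\|_r\leq\liminf_{h\to0}\|\Pi(x,x)\|_r.
\end{equation}

\step{2} We prove Lemma \ref{aux}-(i). The martingale $D_k=\PR(|x_N|>a\,|\,\cF_k)$ satisfies, for $k\leq N$,
$$
D_k=\varpi_{V_{kh}}(\{z:|x_k+z|>a\})\quad\hbox{and}\quad\hat D_{N-k}=\varpi_{V_{kh}}(\{z:|x_N-x_k+z|>a\}).
$$
By Doob's inequality, outside an event of probability at most $5\PR(|x_N|>a)$, we have $|x_N|\leq a$ and
all the $D_k$ and $\hat D_k$ are less than $1/2$. For each $k\leq N$, there is then $z$ such that $|x_k+z|\leq a$ and $|x_N-x_k+z|\leq a$.
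Thus $|2x_k-x_N|\leq2a$, whence $|x_k|\leq3a/2$ and $\|x\|_\infty\leq 3a$. It remains to let $h\to0$.

\step{3} For $j=1,\dots,d$, let $M^j_k=\E[\exp(\mathrm{i}x_N^j)|\cF_k]$ and $u^j(v)=\int\exp(\mathrm{i}z^j)\varpi_v(\dd z)$. For $k\leq N$,
\begin{equation}\label{two}
M_k^j=\exp(\mathrm{i}x_k^j)u^j(V_{kh})\quad\hbox{and}\quad\hat M^j_{N-k}=\exp(\mathrm{i}[x_N^j-x_k^j])u^j(V_{kh}).
\end{equation}
As $|e^{\mathrm{i}z}-1|^2\leq4(1\land z^2)$, Doob's inequality and the orthogonality of the increments give
\begin{equation}\label{l2}
\E\Big[\sup_k|M^j_k-1|^2+\sum_k|\Delta M_k^j|^2\Big]\leq CK+o(1).
\end{equation}
Fix $\phi\in C_b^2(\mathbb{C},\rr)$ equal to the principal argument on $\{|z-1|\leq1/2\}$, where $|\phi|\leq\pi/6$, and set
$\vartheta_k=(\phi(M_k^j))_{j\leq d}$. By Taylor's formula, $\vartheta_k=\vartheta_0+g_k+r_k$, where
$g_k^j=\sum_{i\leq k}\nabla\phi(M^j_{i-1})\cdot\Delta M^j_i$ is a martingale and $|\Delta r_k^j|\leq C|\Delta M_k^j|^2$.
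By \eqref{l2} and L\'epingle's inequality \eqref{lep},
\begin{equation}\label{gr}
\E\big[\|g\|_p^2+\|r\|_1\big]\leq CK+o(1).
\end{equation}
Using that $1\land s^2\leq s$ for $s\geq0$, we conclude that $H=\|g\|_p+\|\hat g\|_p+\|r\|_1+\|\hat r\|_1$ satisfies
\begin{equation}\label{H}
\E[1\land H^2]\leq CK+o(1).
\end{equation}

\step{4} Let $\Omega_h$ be the event that $|M_k^j-1|\leq1/2$, $|\hat M_k^j-1|\leq1/2$ and $|\Delta x_k|\leq1$ for all $j,k$.
By \eqref{l2} and the continuity of $X$, $\PR(\Omega_h^c)\leq CK+o(1)$. On $\Omega_h$, \eqref{two} shows that each coordinate of
$2x_k-x_N-\vartheta_k+\hat\vartheta_{N-k}$ belongs to $2\pi\mathbb{Z}$. Its increments are bounded by $2+4\pi/6<2\pi$, so that they vanish:
\begin{equation}\label{key}
2\Delta x_k=\Delta\vartheta_k+\Delta\hat\vartheta_{N-k+1},\qquad1\leq k\leq N.
\end{equation}
In particular $2\|x\|_p\leq H$ on $\Omega_h$, whence
\begin{equation}\label{lev1}
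\E[1\land\|x\|_p^2]\leq CK+o(1).
\end{equation}

\step{5} Insert \eqref{key} in $\Pi(x,x)$. In the terms involving $\hat\vartheta$, write $x_{k,i-1}=x_{k,l}-x_{i,l}-\Delta x_i$
and note that $x_{i,l}=\hat x_{N-l,N-i}$. On $\Omega_h$, for $k<l\leq N$, this gives
$$
2\Pi(x,x)_{k,l}=\Pi(x,\vartheta)_{k,l}-\Pi(\hat x,\hat\vartheta)_{N-l,N-k}+x_{k,l}\otimes\hat\vartheta_{N-l,N-k}
-\sum_{k<i\leq l}\Delta x_i\otimes\Delta\hat\vartheta_{N-i+1}.
$$
The total variation of the last term is at most $\eta_h=(\sum_i|\Delta x_i|^2)^{1/2}(\sum_i|\Delta\hat\vartheta_i|^2)^{1/2}$.
This tends to $0$ in probability: the first factor does because $X$ is continuous with finite variation,
and the second one is bounded in $L^2$ by \eqref{l2}. Since $\|\Pi(x,r)\|_1\leq\|x\|_\infty\|r\|_1$, we find that on $\Omega_h$,
for $(s,s')=(p,p/2)$ and for $(s,s')=(\infty,\infty)$,
\begin{equation}\label{lev2}
2\|\Pi(x,x)\|_{s'}\leq\|\Pi(x,g)\|_{s'}+\|\Pi(\hat x,\hat g)\|_{s'}+2\|x\|_sH+\eta_h.
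\end{equation}
The first two terms on the right have the same law.

\vip

For $\lambda>0$, let $S$ be the first $k$ such that $\|x\|_{s,[0,k]}>\lambda$, and put $x'_k=x_{k\land(S-1)}$.
Although $S-1$ is not a stopping time, $x'$ is adapted, because $\{S\leq k\}\in\cF_k$.
Moreover, $\|x'\|_s\leq\lambda\land\|x\|_s$, and $x'=x$ on $\{\|x\|_s\leq\lambda\}$.

\step{6} Take $s=p$ and $\lambda=1$. By \eqref{fz1}, \eqref{gr} and \eqref{lev1},
$$
\E[1\land\|\Pi(x,g)\|_{p/2}]\leq\PR(\|x\|_p>1)+C\E[1\land\|x\|_p^2]^{1/2}\E[\|g\|_\infty^2]^{1/2}\leq CK+o(1).
$$
Since $2\|x\|_pH\leq H^2$ on $\Omega_h$, \eqref{H} and \eqref{lev2} yield $\E[1\land\|\Pi(x,x)\|_{p/2}]\leq CK+o(1)$.
Theorem \ref{ineq} follows from this, \eqref{lev1}, \eqref{lsc} and Fatou's lemma.

\step{7} Take $s=\infty$ and any $\lambda>0$. By \eqref{fz2} and \eqref{gr}, $\E[\|\Pi(x',g)\|_\infty^2]\leq\lambda^2(CK+o(1))$.
On $\Omega_h\cap\{\|x\|_\infty\leq\lambda<\|\Pi(x,x)\|_\infty\}$, one of the four terms on the right of \eqref{lev2} exceeds $\lambda/2$.
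By Markov's inequality and \eqref{H}, this event has probability at most $CK+o(1)$. Using \eqref{lsc}, we get
$\PR(\|X\|_\infty\leq\lambda<\|\XX\|_\infty)\leq CK$. Applied to $\xi X$ with $\lambda=\xi^2a$, this is Lemma \ref{aux}-(ii).
\end{proof}

\section{The limit equation}\label{Sl}

We use here the properties (R1) and (R2) of the map $\Phi$, recalled in the appendix.

\begin{lem}\label{wp}
The martingale problem of Definition \ref{def} has a unique solution, and this solution has no fixed time of discontinuity.
\end{lem}

\begin{proof}
Let $Z^c$ be a Brownian motion with covariance $\Sigma$. Let $\mathbf{N}$ be an independent Poisson measure with intensity $\dd t\,\nn(\dd e)$,
and $\tilde{\mathbf{N}}$ its compensated version. Put $\zeta'=\zeta-\int_{|e|>1}\chi(z(e))\nn(\dd e)$ and $b\,z=\sum_ib_iz^i$.
By It\^o's formula and Kurtz \cite{k}, the solutions to the martingale problem are exactly the weak solutions to
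\begin{align*}
\dd Y_t={}&b(Y_t)\zeta'\dd t+b(Y_t)\circ\dd Z^c_t+\int_{|e|\leq1}[\Phi_e(Y_t)-Y_t-b(Y_t)z(e)]\nn(\dd e)\dd t\\
&+\int_{|e|\leq1}[\Phi_e(Y_{t-})-Y_{t-}]\tilde{\mathbf{N}}(\dd t,\dd e)+\int_{|e|>1}[\Phi_e(Y_{t-})-Y_{t-}]\mathbf{N}(\dd t,\dd e).
\end{align*}
For $|e|\leq1$, (R2) bounds the $C^1$ norms of $\Phi_e-{\rm id}$ and $\Phi_e-{\rm id}-bz(e)$ by $C|e|$ and $C|e|^2$.
As $\int(1\land|e|^2)\dd\nn<\infty$, this is an equation with Lipschitz coefficients, interlaced with finitely many large jumps per unit of time.
The result is then classical.
\end{proof}

The next lemma is where the symmetry of $\nn$ removes the area corrections.

\begin{lem}\label{stab}
Let $\nn_j$ and $\nn$ be jump measures above some L\'evy processes $Z^j$ and $Z$. Assume that $Z_1^j\to Z_1$ in law, and that
the finite measures $(1\land|e|^3)\nn_j$ converge weakly on $\cP$ to $(1\land|e|^3)\nn$.
Then the $(Z^j,\nn_j)$-solution converges in law to the $(Z,\nn)$-solution, for the Skorokhod topology.
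\end{lem}

\begin{proof}
\underline{\it Step 1.} Put $\tilde\Sigma=\Sigma+\int\chi\otimes\chi\,\dd\nu$. By the symmetry of $\nn$,
$$
\cG\varphi(y)=\sum_i\zeta_iB_i\varphi(y)+\frac12\sum_{i,l}\tilde\Sigma_{il}B_iB_l\varphi(y)+\int_\cP D_\varphi(y,e)\nn(\dd e),
$$
where, with $\chi=\chi(z(e))$,
$$
D_\varphi(\cdot,e)=\frac{\varphi\circ\Phi_e+\varphi\circ\Phi_{\hat e}}2-\varphi-\sum_i\chi_iB_i\varphi-\frac12\sum_{i,l}\chi_i\chi_lB_iB_l\varphi.
$$
By (R2) and \eqref{rev}, $|D_\varphi(y,e)|\leq C_\varphi(1\land|e|^3)$. By (R1), $D_\varphi$ is continuous.
The same formula holds for the generators $\cG_j$. By \cite[Theorem VII-2.9]{js}, $\zeta^j\to\zeta$ and $\tilde\Sigma^j\to\tilde\Sigma$.
The function $D_\varphi/(1\land|e|^3)$ is bounded, and continuous outside $\{e=0\}$, which the limit measure does not charge.
Hence $\cG_j\varphi(y_j)\to\cG\varphi(y)$ whenever $y_j\to y$. We conclude that $\cG_j\varphi\to\cG\varphi$ boundedly and locally uniformly.

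\step{2} Let $\varphi_R=\varphi(\cdot/R)$, where $\varphi$ is smooth with values in $[0,1]$, vanishes near $0$ and equals $1$ outside the unit ball.
For $R,r\geq1$, (R1) and (R2) give $|D_{\varphi_R}|\leq C_rR^{-1}(1\land|e|^3)+C\indiq_{\{|e|>r\}}$. Since $\sup_j\nn_j(|e|>r)\to0$ as $r\to\infty$,
we have $\sup_{j,y}|\cG_j\varphi_R(y)|\to0$ as $R\to\infty$. By optional stopping, the probability of leaving the ball of radius $R$
before a given time tends to $0$, uniformly in $j$. With Step 1, this implies tightness, see \cite[Theorems 3.9.1 and 3.9.4]{ek}.
By Step 1 again, any limit point solves the martingale problem for $\cG$, and Lemma \ref{wp} applies.
\end{proof}

\section{Homogenization}\label{Sh}

\begin{proof}[Proof of Theorem \ref{mr}]
We fix $q\in(2,p)$ and a standard exponential time $\tau$, independent of everything else. The number $h$ ranges over $\{2^{-n},n\geq0\}$.

\step{1} Let $\lambda(R)=\sup_{t>0}t^{-1}\E[1\land|Z_t/R|^2]$. Since $1\land|z|^2\leq C\int_{|\xi|\leq1}(1-\cos\xi\cdot z)\dd\xi$,
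$\lambda(R)$ is at most $C$ times the maximal modulus of the L\'evy exponent of $Z$ on $\{|\xi|\leq1/R\}$.
It is thus finite, and tends to $0$ as $R\to\infty$. Apply Theorem \ref{ineq} to $X^k/R$ and $h\tau$, and restrict the left-hand side
to $\{\tau>1\}$. By dominated convergence,
\begin{equation}\label{short}
\limsup_{k\to\infty}\E\big[1\land R^{-2}|\bX^k|^2_{q,[0,h]}\big]\leq C\E[1\land|Z_{h\tau}/R|^2]\leq Ch\lambda(R).
\end{equation}
The same holds with $p$ instead of $q$, and on any interval of length $h$.

\step{2} Here we build $\nn$. The set
$$
\cK_R=\big\{(x,\xx)\in\cP:\ |x_{s,t}|^q+|\xx_{s,t}|^{q/2}\leq R^q(t-s)\ \hbox{for all}\ s<t\big\}
$$
is compact, by Ascoli's theorem and interpolation. The function $\omega(s,t)=\|X^k\|^q_{q,[s,t]}+\|\XX^k\|^{q/2}_{q/2,[s,t]}$
is continuous and superadditive. Reparametrize $X^k|_{[0,h]}$ by the new time $\omega(0,t)/[2\omega(0,h)]+t/(2h)$
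(or $t/h$ if $\omega(0,h)=0$). This produces $e^k_h\in\cK_R$ with $R=2|\bX^k|_{q,[0,h]}$.

\vip

Let $\pi^k_h$ be the half sum of the laws of $e_h^k$ and $\hat e^k_h$. By reversibility, any function which does not depend on
the parametrization, such as $|e|$, $z(e)$ or $\Phi_e$, has the same law under $\pi_h^k$ as when evaluated at $X^k|_{[0,h]}$.
By \eqref{short}, $(\pi_h^k)_{k\geq 1}$ is tight. We extract a subsequence along which $\pi^k_h\to\pi_h$ for every $h$.
Then $\pi_h$ is invariant under $e\mapsto \hat e$, its image by $z$ is the law of $Z_h$, and
$$
\int(1\land|e|^2)\dd\pi_h\leq Ch,\qquad\pi_h(\cK_{2R}^c)\leq Ch\lambda(R).
$$
The measures $h^{-1}(1\land|e|^3)\pi_h$ are therefore bounded and tight, and give a mass at most $C\delta$ to $\{|e|<\delta\}$.
Along some sequence $h_j\to0$, they converge weakly to a measure which does not charge $0$, and which we write as $(1\land|e|^3)\nn$.
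The measure $\nn$ is invariant under $e\mapsto\hat e$ and integrates $1\land|e|^2$. For $\phi$ bounded, continuous and vanishing near $0\in\rd$,
$\int\phi(z(e))\dd\nn=\lim_j h_j^{-1}\E[\phi(Z_{h_j})]=\int\phi\,\dd\nu$. Hence $\nn$ is a jump measure above $Z$.
It was built without reference to $m,b,y$.

\step{3} Let $\Phi^k_{s,t}$ be the flow of \eqref{ode} driven by $X^k$, seen in the space $C(\rr^m,\rr^m)$ with the locally uniform topology.
By (R1) and \eqref{short}, for all $\delta>0$,
\begin{equation}\label{equi}
\lim_{\eta\to0}\limsup_{k\to\infty}\sup_{s\geq0}\PR\Big(\sup_{t\in[s,s+\eta]}\sup_{y\in\rr^m}|\Phi^k_{s,t}(y)-y|>\delta\Big)=0.
\end{equation}
Fix $h$. By (R1), each $\Phi^k_{ih,(i+1)h}$ converges in law to $\Phi_e$, with $e$ distributed according to $\pi_h$.
For $\eta\in(0,h)$, the maps $\Phi^k_{ih,(i+1)h-\eta}$, $i\geq0$, are asymptotically independent by mixing.
By \eqref{equi} and the flow property, they are uniformly close in probability to the maps $\Phi^k_{ih,(i+1)h}$ when $\eta$ is small.
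Testing against products of bounded Lipschitz functions, we see that the latter are asymptotically independent too.
Consequently, $(Y^k_{ih})_{i\geq0}$ converges in law to the Markov chain $y^h_{i+1}=\Phi_{e_i}(y^h_i)$, where $y_0^h=y$ and the $e_i$ are i.i.d. with law $\pi_h$.

\step{4} Run with a Poisson clock of rate $1/h$, this chain is the $(Z^h,\nn_h)$-solution, where $\nn_h$ is the restriction of $\pi_h/h$ to
$\cP\setminus\{0\}$ and $Z^h$ is compound Poisson, with rate $1/h$ and jumps distributed as $Z_h$. Clearly $Z_1^h\to Z_1$ in law.
By Lemma \ref{stab} and the law of large numbers for the clock, $(y^{h_j}_{\lfloor t/h_j\rfloor})_{t\geq0}$ converges to the
$(Z,\nn)$-solution $Y$, in the sense of finite-dimensional distributions.

\vip

For dyadic times $t_1,\dots,t_n$, Step 3 says that the limit law of $(Y^k_{t_i})_{i\leq n}$ is the law of $(y^{h_j}_{t_i/h_j})_{i\leq n}$, for every large $j$.
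It is thus the law of $(Y_{t_i})_{i\leq n}$. We pass to general times by \eqref{equi}. This proves (a).

\vip

If the vector fields commute, $\Phi_e$ is the time-one map of the vector field $b\,z(e)$. This is clear for smooth paths
and extends by continuity. Then $\cG$ is the Marcus generator, whatever $\nn$, and (c) follows.

\step{5} Assume finally that $\nu=0$. For $a>0$, $t^{-1}\PR(|Z_t|\geq a)$ is bounded by $\lambda(a)$ and tends to $0$ with $t$,
so that $\PR(|Z_{h\tau}|\geq a)=o(h)$. We apply Lemma \ref{aux} at time $h\tau$, add the two bounds, restrict to $\{\tau>1\}$ and let $k\to\infty$.
For all $a,\xi>0$, this gives
$$
\pi_h(\|x\|_\infty>a)=o(h)\quad\hbox{and}\quad\pi_h(\|\xx\|_\infty>a)\leq Ch\lambda(1/\xi)+o(h).
$$
As $\xi$ is arbitrary, $\nn$ does not charge the open sets $\{\|x\|_\infty>a\}$ and $\{\|\xx\|_\infty>a\}$. Hence $\nn=0$.

\vip

It follows that $\pi_{h_j}(|e|\geq\delta)=o(h_j)$ for each $\delta\in(0,1)$. By (R1), the oscillation of $Y^k$ is at most $C\delta$
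on each of the intervals $[ih_j,(i+1)h_j]$ meeting $[0,T]$, outside an event whose probability has an upper limit, as $k\to\infty$, of at most
$(T/h_j+1)\pi_{h_j}(|e|\geq\delta)$. Thus $Y^k$ is tight for the locally uniform topology. The limit does not depend on the subsequence,
and (b) is proved.
\end{proof}

\section{The kinetic model}\label{Sk}

Statements of \cite{ft} are quoted with the numbering of the arXiv version of December 2018.

\subsection{The initial condition and the diffusive regimes}

The process $V$ never hits $0$, and is reversible with respect to $\mu$. The proof of \cite[Lemma 37]{ft} checks the conditions of
Meyn-Tweedie \cite{mt}, under which the law of $V_s$ converges to $\mu$ in total variation, for each $v_0\neq0$.
When $V_0$ has law $\mu$, the $X^\e$ are therefore reversible drivers, and are mixing along any sequence $\e\to0$.

\begin{lem}\label{init}
It is enough to prove Theorem \ref{kfp}-(a)-(b) when $V_0$ has law $\mu$.
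\end{lem}

\begin{proof}
Suppose that the result is known in this case, and fix $s>0$. By \eqref{short}, the rough path norms of $X^\e$ on bounded intervals are tight.
By (R1), the result remains true if $y$ is replaced by random points tending to $y$ in probability.
It also remains true if time is shifted by $\e s$, by \eqref{equi} in case (b) and by tightness in case (a).

\vip

Now start from $v_0$. The total variation of $X^\e$ on $[0,\e s]$ tends to $0$, so that $Y^\e\to y$ uniformly on this interval.
The total variation distance between the law of $(V_{s+t})_{t\geq0}$ and the stationary one does not depend on $\e$,
and tends to $0$ as $s\to\infty$. We conclude by letting $\e\to0$ and then $s\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kfp}-(a)]
By \cite[Theorem 4 and Remark 5]{ft}, $X^\e_t$ converges in law to $Z_t$, for a Brownian motion $Z$ whose covariance does not depend on $v_0$.
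Integrating in $v_0$, the same holds under the stationary law. We apply Theorem \ref{mr}-(b) and Lemma \ref{init}.
\end{proof}

\subsection{The stable regime}

We fix $\beta\in(d,4+d)$ and assume that $V$ is stationary. For $\delta>0$, let $R_\delta=(\delta/(\kappa\e))^{1/(3\alpha)}$,
and let $\bar m_\delta$ be the mean of $\mu$ conditioned on $\{|v|\leq R_\delta\}$. Both depend on $\e$. We write $X^\e=P^{\e,\delta}+Q^{\e,\delta}$, where
$$
P_t^{\e,\delta}=\zeta_{\e,\delta}t+\e^{1/\alpha}\int_0^{t/\e}(V_s-\bar m_\delta)\indiq_{\{|V_s|>R_\delta\}}\dd s,\qquad
Q_t^{\e,\delta}=\e^{1/\alpha}\int_0^{t/\e}(V_s-\bar m_\delta)\indiq_{\{|V_s|\leq R_\delta\}}\dd s,
$$
with $\zeta_{\e,\delta}=\e^{1/\alpha-1}(\bar m_\delta-c_\e)$.

\vip

Under $\mu$, the density of $|v|$ is equivalent to $r^{1-3\alpha}/(3\alpha\kappa)$ at infinity, and $v/|v|$ is independent of $|v|$.
We call $M$ the mean of $v/|v|$. It is also the mean of $\theta_0$ under $\Lambda$. The substitution $r=(w/(\kappa\e))^{1/(3\alpha)}$ shows that
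$$
\lim_{\e\to0}\e^{1/\alpha-1}\int_{R_\delta<|v|\leq R_{\delta'}}v\,\mu(\dd v)=\fc M\int_\delta^{\delta'}w^{1/\alpha-2}\dd w
$$
for $0\leq\delta<\delta'\leq\infty$, provided that the last integral is finite. By dominated convergence, $\bar m_\delta=o(R_\delta)$, whence
$\e^{1/\alpha-1}|\bar m_\delta|\mu(|v|>R_\delta)\to0$. Since $c_\e$ equals $0$, $\bar m_\kappa$ or $\bar m_\infty$ according to whether $\alpha<1$, $\alpha=1$ or $\alpha>1$,
we deduce that for some $\zeta_1\in\rd$,
\begin{equation}\label{drift}
\lim_{\e\to0}\zeta_{\e,\delta}=\zeta_\delta:=\zeta_1-\fc M\int_\delta^1w^{1/\alpha-2}\dd w.
\end{equation}

For the small velocities, a variance at a fixed time will be enough, thanks to Theorem \ref{ineq}.

\begin{lem}\label{small}
There is $C$ such that $\E[|Q_t^{\e,\delta}|^2]\leq Ct\,\delta^{2/\alpha-1}$ for all $t\geq0$, as soon as $R_\delta\geq1$.
\end{lem}

\begin{proof}
The Dirichlet form of $V$ is the closure of $\frac12\int|\nabla\varphi|^2\dd\mu$ on $C_c^\infty(\rd\setminus\{0\})$, and the density of $\mu$
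is comparable to $(1+|v|)^{-\beta}$. The weighted Poincar\'e inequality of \cite[Proposition 5.5]{cggr}, with the exponent $\beta+2>d$
as in the proof of \cite[Lemma 29]{ft}, gives
$$
\inf_{a\in\rr}\int(\varphi-a)^2(1+|v|)^{-2}\dd\mu\leq C\int|\nabla\varphi|^2\dd\mu
$$
on the domain of this form. For $g$ bounded and centered, the squared $H^{-1}$ norm of $g$ is thus at most $C\int(1+|v|)^2|g|^2\dd\mu$,
and the spectral theorem yields
$$
\E\Big[\Big|\int_0^Tg(V_s)\dd s\Big|^2\Big]\leq CT\int(1+|v|)^2|g|^2\dd\mu.
$$
For $g=(v-\bar m_\delta)\indiq_{\{|v|\leq R_\delta\}}$, Jensen's inequality bounds the last integral by
$4\int_{|v|\leq R_\delta}(1+|v|)^4\dd\mu\leq CR_\delta^{6-3\alpha}=C(\delta/(\kappa\e))^{2/\alpha-1}$. We take $T=t/\e$ and multiply by $\e^{2/\alpha}$.
\end{proof}

Let $x^\delta$ be defined as in \eqref{exc}, with the additional factor $\indiq_{\{w_u>\delta\}}$ in the first integral. Let $\nn^\delta$ be the image by $x^\delta$
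of $\Xi\otimes\Lambda$ restricted to $\{\max w>\delta\}$. This is a finite measure. It is invariant under $e\mapsto\hat e$,
because $\Xi$ and $\Lambda$ are invariant under time reversal. Let $Z^\delta_t$ be the sum of $\zeta_\delta t$ and of the compound Poisson process
whose jump measure is the image of $\nn^\delta$ by $z$.

\begin{lem}\label{big}
For each $\delta>0$, the solution $Y^{\e,\delta}$ to \eqref{ode} driven by $P^{\e,\delta}$ converges, as $\e\to0$, to the $(Z^\delta,\nn^\delta)$-solution,
in the sense of finite-dimensional distributions.
\end{lem}

\begin{proof}
We may condition on $V_0=v_0\neq0$, and we follow the excursion analysis of \cite[Section 5]{ft}.

\step{1} We recall the representation of \cite[Lemmas 8, 10, 11, 12 and 42]{ft}. There are positive continuous functions $\fr$ and $\sigma$ on $\rr$,
with $\fr$ increasing, such that $\fr(z)\sim z^{1/(3\alpha)}$ and $\sigma(z)\sim3\alpha z^{1-1/(3\alpha)}$ as $z\to\infty$, and with the following property.
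Let $W$ be a Brownian motion, $\Theta$ an independent spherical diffusion with the generator given above \eqref{exc}, $a=\kappa\e$ and
$$
A^\e_u=\frac\e{a^2}\int_0^u\frac{\dd s}{\sigma^2(W_s/a)},\qquad T_u^\e=\frac1{a^2}\int_0^u\frac{\dd s}{(\fr\sigma)^2(W_s/a)}.
$$
If $\rho^\e$ is the inverse of $A^\e$, the process $(V_{t/\e})_{t\geq0}$ has the same law as
$(\fr(W_{\rho^\e_t}/a)\Theta_{T^\e_{\rho^\e_t}})_{t\geq0}$. Almost surely, $A^\e$ converges locally uniformly to the local time $L$ of $W$ at $0$.
For each $t$, $\rho_t^\e$ a.s. converges to the inverse local time $\rho_t$.

\vip

Therefore $Y_t^{\e,\delta}=y^\e(\rho_t^\e)$, where $y^\e$ solves \eqref{ode} with the driver
$$
p^\e_u=\zeta_{\e,\delta}A_u^\e+\frac{\e^{1/\alpha}}{a^2}\int_0^u\frac{\fr(W_s/a)\Theta_{T_s^\e}-\bar m_\delta}{\sigma^2(W_s/a)}\indiq_{\{W_s>\delta_\e\}}\dd s,
$$
and $\delta_\e=a\,\fr^{-1}(R_\delta)\to\delta$. Since $\bar m_\delta=o(R_\delta)$ while $\fr(W_s/a)>R_\delta$ on $\{W_s>\delta_\e\}$,
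the term with $\bar m_\delta$ is negligible. Locally uniformly in $w>0$,
\begin{equation}\label{asy}
\frac{\e^{1/\alpha}\fr(w/a)}{a^2\sigma^2(w/a)}\to\fc\,w^{1/\alpha-2}\qquad\hbox{and}\qquad\frac1{a^2(\fr\sigma)^2(w/a)}\to\frac1{(3\alpha w)^2}.
\end{equation}

\step{2} We condition on $W$ and work on $[0,\rho_T]$, for some large $T$. Finitely many excursions exceed $\delta/2$,
and we call $u_1<\dots<u_n$ their midpoints. The integral of $W^{-2}$ over the first half of each of them is infinite, see \cite[Lemma 39-(i)]{ft}.
By \eqref{asy} and Fatou's lemma, $T^\e_{u_1}$ and all the differences $T^\e_{u_{i+1}}-T^\e_{u_i}$ tend to infinity.
By \cite[Lemma 38-(iv)]{ft}, which is a consequence of the uniform ergodicity of $\Theta$, the processes $(\Theta_{(T^\e_{u_i}+r)\lor0})_{r\in\rr}$
converge jointly in law, locally uniformly, to independent processes $\theta^i$ with law $\Lambda$. On compact subsets of the $i$-th excursion interval,
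$T^\e_s-T^\e_{u_i}$ converges uniformly to $r^i_s=(3\alpha)^{-2}\int_{u_i}^sW_u^{-2}\dd u$.

\vip

With \eqref{drift} and \eqref{asy}, we conclude that $p^\e$ has a bounded total variation, and converges in law, uniformly on $[0,\rho_T]$, to
$$
p_u=\zeta_\delta L_u+\fc\int_0^uW_s^{1/\alpha-2}\theta^{i(s)}_{r_s^{i(s)}}\indiq_{\{W_s>\delta\}}\dd s,
$$
where $i(s)$ is the index of the excursion containing $s$. The solution to \eqref{ode} is continuous for such a convergence of the driver.
Hence, for finitely many $t<T$, the $y^\e(\rho_t^\e)$ converge jointly in law to the $y(\rho_t)$, where $y$ is driven by $p$.

\vip

The local time is constant during the excursions. By It\^o's theorem, $t\mapsto y(\rho_t)$ follows the vector field $b\,\zeta_\delta$,
and jumps by $\Phi_e$ at the atoms of a Poisson measure with intensity $\dd t\,\nn^\delta(\dd e)$. It is the $(Z^\delta,\nn^\delta)$-solution.
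\end{proof}

\begin{proof}[Proof of Theorem \ref{kfp}-(b)]
\underline{\it Step 1.} We first let $\delta\to0$ in the limit of Lemma \ref{big}. By \cite[Lemma 39-(iii)]{ft}, for $\delta\leq1$,
\begin{equation}\label{sq}
\int\Big[\int_0^\ell w_u^{1/\alpha-2}\indiq_{\{w_u\leq\delta\}}\dd u\Big]^2\Xi(\dd w)\leq4\Big[\int_0^\delta r^{1/\alpha-3/2}\dd r\Big]^2=C\delta^{2/\alpha-1}.
\end{equation}
As $\Xi(\max w>1)<\infty$, the length $\|x\|_1$ of the path \eqref{exc} is a.e. finite, and $1\land\|x\|_1^2$ is integrable.
The rough path norms of $x$ and $x^\delta$ are at most $2\|x\|_1$, and $\|x^\delta-x\|_1\to0$.
By dominated convergence, $(1\land|e|^3)\nn^\delta$ converges weakly to $(1\land|e|^3)\nn_\beta$.

\vip

The integral of $x^\delta_1-x^1_1$ against $\Xi\otimes\Lambda$ is $\fc M\int_\delta^1w^{1/\alpha-2}\dd w=\zeta_1-\zeta_\delta$.
Building all the $Z^\delta$ from the same Poisson measure, $Z^\delta-Z^1$ is thus a compensated Poisson integral, which converges in $L^2$ by \eqref{sq}.
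So $Z^\delta$ converges to a L\'evy process $Z$, above which $\nn_\beta$ is a jump measure. By Lemma \ref{stab},
the $(Z^\delta,\nn^\delta)$-solution converges to the $(Z,\nn_\beta)$-solution.

\step{2} It remains to prove that for all $T,\eta>0$,
\begin{equation}\label{goal}
\lim_{\delta\to0}\limsup_{\e\to0}\PR\Big(\sup_{[0,T]}|Y^\e-Y^{\e,\delta}|>\eta\Big)=0.
\end{equation}
Indeed, the convergence of $Y^\e$ then follows from Lemma \ref{big} and Step 1, and that of $X^\e$ is the case of constant vector fields.

\vip

For each $t$, $X^\e_t=P_t^{\e,1}+Q_t^{\e,1}$ is tight as $\e\to0$, by Lemma \ref{small} and by Lemma \ref{big} with constant vector fields.
Set $s_\delta=\delta^{1/\alpha-1/2}$, which tends to $0$ with $\delta$ because $\alpha<2$, and consider the $\rr^{2d}$-valued reversible driver
$$
J^{\e,\delta}=(X^\e,\ Q^{\e,\delta}/s_\delta).
$$
Let $\tau$ be exponential with mean $T$. By Lemma \ref{small} and dominated convergence, $\limsup_{\e\to0}\E[1\land|J_\tau^{\e,\delta}/R|^2]$
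tends to $0$ as $R\to\infty$, uniformly in $\delta\in(0,1]$. Theorem \ref{ineq} then gives
$$
\lim_{R\to\infty}\sup_{\delta\in(0,1]}\limsup_{\e\to0}\PR\big(|\mathbf{J}^{\e,\delta}|_{p,[0,T]}>R\big)=0.
$$
Now $X^\e$ and $P^{\e,\delta}$ are the images of $J^{\e,\delta}$ by the linear maps $(z,z')\mapsto z$ and $(z,z')\mapsto z-s_\delta z'$.
On $\{|\mathbf{J}^{\e,\delta}|_{p,[0,T]}\leq R\}$, their lifts have norms at most $CR$ and are at distance at most $C_Rs_\delta$ from each other.
By (R1), $\sup_{[0,T]}|Y^\e-Y^{\e,\delta}|\leq C'_Rs_\delta$ on this event. This proves \eqref{goal}, and Lemma \ref{init} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kfp}-(c)]
For $e=(x,\xx)$, let $\mathcal{A}(e)=\xx^{12}_{0,1}-\xx^{21}_{0,1}$. Fix $w$ such that \eqref{exc} has a finite length.
By dominated convergence, $\mathcal{A}$ is a continuous function of $\theta\in C(\rr,\Sd)$, for the locally uniform topology.
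It is positive if $\theta$ equals the first basis vector on $(-\infty,-\eta]$ and the second one on $[\eta,\infty)$, with $\eta$ small.
By the support theorem for elliptic diffusions, $\Lambda$ has full support. Hence $\Lambda(\mathcal{A}\neq0)>0$ for $\Xi$-a.e. $w$.
By scaling, $\nn_\beta$ charges arbitrarily short paths with $\mathcal{A}\neq0$.

\vip

Take $m=3$, $y=0$, $b_1=\phi\,(\partial_1-y_2\partial_3)$, $b_2=\phi\,(\partial_2+y_1\partial_3)$ and $b_i=0$ for $i\geq3$, where $\phi$ is smooth,
compactly supported and equal to $1$ near $0$. For short paths, the third coordinate of $\Phi_e(0)$ is $\mathcal{A}(e)$.
For straight segments, it vanishes. There is thus $\varphi\in C_b^\infty$, nonnegative and vanishing near the plane $\{y_3=0\}$, such that
$\lim_{t\to0}t^{-1}\E[\varphi(Y_t)]=\cG\varphi(0)$ is positive for the $(Z,\nn_\beta)$-solution and is zero for the Marcus solution.
\end{proof}

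\section{Appendix}

\subsection{Martingale inequalities}

Let $g$ be a martingale and $x$ an adapted sequence, both with values in $\rd$, and let $p>2$. L\'epingle's inequality states that
\begin{equation}\label{lep}
\E[\|g\|_p^2]\leq C\E[\|g\|_\infty^2].
\end{equation}
Friz and Zorin-Kranich \cite[Theorem 1.1]{fz} prove that the $L^q$ norm of $\|\Pi(x,g)\|_r$ is at most $C$ times the product of
the $L^{q_1}$ norm of $\|x\|_{p_1}$ and of the $L^2$ norm of $\|g\|_\infty$, whenever $1/r<1/p_1+1/2$ and $1/q=1/q_1+1/2$.
The choices $(r,p_1,q_1)=(p/2,p,2)$ and $(3,\infty,\infty)$ give
\begin{gather}
\E[\|\Pi(x,g)\|_{p/2}]\leq C\E[\|x\|_p^2]^{1/2}\E[\|g\|_\infty^2]^{1/2},\label{fz1}\\
\E[\|\Pi(x,g)\|_\infty^2]\leq C\lambda^2\E[\|g\|_\infty^2]\quad\hbox{if $\|x\|_\infty\leq\lambda$ a.s.}\label{fz2}
\end{gather}

\subsection{Rough differential equations}

The following facts are in \cite[Chapters 10 and 11]{fv}. The constants depend only on $p$, on $b$ and on the indicated parameters.

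\vip

(R1) The solution to \eqref{ode} extends by continuity to drivers $e\in\cP$, and $\Phi_e$ does not depend on the parametrization of $e$.
For each $R$, the solution, endowed with the uniform norm, is a Lipschitz function of $(y,e)$ on $\rr^m\times\{|e|\leq R\}$.

\vip

(R2) For $e=(x,\xx)$ with $|e|\leq1$,
$$
\Big\|\Phi_e-{\rm id}-\sum_ix^i_{0,1}b_i-\sum_{i,j}\xx^{ij}_{0,1}B_ib_j\Big\|_{C^1}\leq C|e|^3.
$$
This is Davie's estimate for the second order Euler scheme, applied to \eqref{ode} together with its linearization. By Taylor's formula,
it implies that for $\varphi\in C_b^\infty$,
$$
\Big|\varphi\circ\Phi_e-\varphi-\sum_ix^i_{0,1}B_i\varphi-\sum_{i,j}\xx^{ij}_{0,1}B_iB_j\varphi\Big|\leq C\|\nabla\varphi\|_{C^2}|e|^3.
$$

\end{document}
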